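\documentclass[11pt,reqno,oneside]{amsart}
\usepackage{amssymb}

\title[A short proof of Radoux's formula]{A short proof of Radoux's formula for
the natural and projectively equivariant quantization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{lem}{Lemma}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Div}{\mathrm{Div}}
\newcommand{\Ric}{\mathrm{Ric}}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\begin{abstract}
In \cite{MR}, P.~Mathonet and F.~Radoux built a natural and projectively
equivariant quantization from the normal Cartan connection. In \cite{Rad},
F.~Radoux expressed it at every order through a linear connection and its Ricci
tensor. We give a short proof of his formula. When symbols are read as
homogeneous distributions, the divergence and the symmetrized derivative become
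the same operator. The formula then comes from a single three-term recurrence,
whose coefficients are given by Euler's identity.
\end{abstract}
\maketitle

\section{Introduction}
To quantize is to choose, in a linear way, a differential operator with a
prescribed principal symbol. No such choice commutes with all diffeomorphisms.
On $\R^m$, however, P.~Lecomte and V.~Ovsienko \cite{LO} found exactly one that
commutes with the projective transformations, and the same holds for operators
between densities of two generic weights \cite{DO}.

On a manifold $M$, the corresponding problem is to find a quantization that
depends naturally on the projective class of a torsion-free connection $\nabla$.
It was posed by P.~Lecomte \cite{Lec}, treated at orders two and three by
S.~Bouarroudj \cite{Bou1,Bou2} and solved by M.~Bordemann \cite{Bord}. The
solution of P.~Mathonet and F.~Radoux \cite{MR} is written on the Cartan bundle
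$P$, and F.~Radoux \cite[Theorem 12]{Rad} turned it into an explicit formula on
$M$. His proof expands the operators $\nabla_s^{\omega^l}$ and $\Div^{\omega^l}$
of \cite{MR} as polynomials in a fibre coordinate $\tau$ of $P$, by an algorithm
of A.~\v{C}ap, J.~Slov\'ak and V.~Sou\v{c}ek \cite{CSS}. It analyses the
algorithm for each of the two operators, shows that the positive powers of
$\tau$ cancel in the quantization, and determines the coefficients of all the
powers by induction. The conformal case is handled in the same way in
\cite{Rad2}.

Our purpose is to reach the formula without these expansions. We use two ideas.
The first is to compute only along the section of $P$ defined by $\nabla$, where
an invariant derivative is a covariant derivative plus a Ricci term. This is the
principle of the Ricci-corrected derivatives of D.~Calderbank, T.~Diemer and
V.~Sou\v{c}ek. From semiholonomic jet modules and Casimir computations, they
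obtain a recurrence of the form (\ref{rec}) below in any parabolic geometry
\cite[(4.7) and Theorem 6.2]{CDS}, which J.~Kroeske applies to bilinear pairings
in \cite[\S 4.2.2]{Kro}.

The second idea is to regard a symbol of degree $k$ as a distribution on the
tangent space, supported at the origin and homogeneous of degree $-m-k$. This
description of symmetric tensors is classical (see \cite[\S\S 2.3 and
3.2]{Hor}). Our observation is that it makes the two halves of Radoux's formula
identical and reduces all the algebra to Euler's identity. We thus need no jet
module, no Casimir operator and no separate study of the divergence. In
particular, the two commutation formulae of \cite[Section 4.1]{MR} merge into
one, which we prove. Apart from standard properties of the normal Cartan
connection, the proof uses no result from the literature.

Section 2 fixes the notation and the definition of the quantization. In Section
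3, we compute the symmetric part of the deformation tensor. Section 4 contains
the recurrence, from which the formula is read off in Section 5.

\section{Fundamental tools}
We fix a manifold $M$ of dimension $m\geq 2$, a torsion-free linear connection
$\nabla$ on $M$ and real numbers $\lambda$, $\mu$ and $\delta=\mu-\lambda$. We
write $(e_j)$ and $(\epsilon^j)$ for the standard dual bases of $\R^m$ and
$\R^{m*}$, and $G_0$ for $GL(m,\R)$.

\subsection{Tensor densities and symbols}
Given a representation $(V,\rho)$ of $G_0$, a field of type $V$ is a function
$s:P^1M\to V$ on the frame bundle which is equivariant:
$s(uA)=\rho(A^{-1})s(u)$. The $\lambda$-densities have type $\Delta^\lambda$,
the line $\R$ with $\rho(A)=|\det A|^{-\lambda}$. The symbols of degree $k$ have
type $S^k\R^m\otimes\Delta^\delta$.

We identify a symmetric covariant tensor $\phi$ with the polynomial
$\phi(x)=\phi(x,\ldots,x)$, so that the symmetric product $\vee$ is the product
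of polynomials. The full contraction is written $\langle\cdot,\cdot\rangle$, and
the inner product is given by
$\langle i(\phi)S,\psi\rangle=\langle S,\phi\vee\psi\rangle$. If $B(X)$ is the
standard horizontal vector field of $\nabla$ on $P^1M$ associated to $X\in\R^m$,
the symmetrized covariant derivative and the divergence are
\[\nabla_s=\sum_j\epsilon^j\vee L_{B(e_j)},\qquad
\Div=\sum_j i(\epsilon^j)L_{B(e_j)}.\]

With $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$, we define the Ricci tensor and
the symmetric $2$-tensor $r$ by
\[\Ric(X,Y)=\tr\bigl(Z\mapsto R(X,Z)Y\bigr),\qquad
r(X,X)=\frac{\Ric(X,X)}{1-m}.\]
This sign of $\Ric$ is the one implicit in \cite[Section 3]{Rad}. It is opposite
to the usual one: on the unit sphere, $r$ is the metric.

\subsection{The normal Cartan connection}
The algebra $sl(m+1,\R)$ has the grading
$\g_{-1}\oplus\g_0\oplus\g_1=\R^m\oplus gl(m,\R)\oplus\R^{m*}$, in which
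\begin{equation}\label{bracket}
[X,h]Y=h(X)Y+h(Y)X\qquad(X,Y\in\R^m,\ h\in\R^{m*}).
\end{equation}
Let $H=G_0\ltimes G_1$ be the subgroup of $PGL(m+1,\R)$ with $G_1=\exp\g_1$. We
use the following classical facts \cite[Chapter IV]{Koba}.
\begin{itemize}
\item The projective class of $\nabla$ determines a principal $H$-bundle
$P\to M$, with a projection $p:P\to P/G_1=P^1M$, and a normal Cartan connection
$\omega=\omega_{-1}+\omega_0+\omega_1$ on $P$. Thus $\omega$ maps each tangent
space of $P$ isomorphically onto $sl(m+1,\R)$, it sends the fundamental field
$Z^*$ of $Z\in\g_0\oplus\g_1$ to $Z$, and $R_a^*\omega=Ad(a^{-1})\omega$ for
$a\in H$.
\item The curvature $\Omega=d\omega+\frac12[\omega,\omega]$ is horizontal. If
$\kappa_0(Y,X)$ is the $\g_0$-component of
$\Omega(\omega^{-1}(Y),\omega^{-1}(X))$, normality gives
$\tr(Y\mapsto\kappa_0(Y,X)X')=0$ for all $X,X'\in\R^m$.
\item The connection $\nabla$ determines a $G_0$-equivariant section $\sigma$ of
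$p$, for which $\sigma^*\omega_{-1}$ is the canonical form of $P^1M$ and
$\sigma^*\omega_0$ is the connection form of $\nabla$.
\end{itemize}
The equivariance of $\omega$ yields, for $A\in G_0$, $h\in\g_1$ and $X\in\R^m$,
\begin{equation}\label{equiv}
R_{A*}\,\omega^{-1}(X)=\omega^{-1}(A^{-1}X),\qquad
[h^*,\omega^{-1}(X)]=-[X,h]^*.
\end{equation}

\subsection{The quantization on the Cartan bundle}
The counterparts of $\nabla_s$ and $\Div$ on $P$ are
\[\nabla_s^\omega=\sum_j\epsilon^j\vee L_{\omega^{-1}(e_j)},\qquad
\Div^\omega=\sum_j i(\epsilon^j)L_{\omega^{-1}(e_j)},\]
and their $l$-th powers are written $\nabla_s^{\omega^l}$ and $\Div^{\omega^l}$.
For $F:P\to\Delta^\lambda$, the polynomial $\nabla_s^{\omega^l}F$ takes the
value $(L_{\omega^{-1}(X)})^lF$ at $X$, so it is the symmetrized $l$-th
invariant derivative used in \cite{MR,Rad}.

Put $\gamma_n=\frac{m+n}{m+1}-\delta$ and suppose that $\delta$ is not critical,
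that is, $\gamma_{2k-l}\neq0$ whenever $1\leq l\leq k$. Put also
\[C_{k,l}=\binom kl\prod_{j=1}^l\frac{\lambda+\frac{k-j}{m+1}}{\gamma_{2k-j}}
\qquad(0\leq l\leq k).\]
For a symbol $S$ of degree $k$ and a $\lambda$-density $f$, the $\mu$-density
$Q_M(\nabla,S)(f)$ is defined in \cite{MR} by
\begin{equation}\label{defQ}
p^*\bigl(Q_M(\nabla,S)(f)\bigr)=\sum_{l=0}^kC_{k,l}
\langle\Div^{\omega^l}p^*S,\nabla_s^{\omega^{k-l}}p^*f\rangle.
\end{equation}
That the right-hand side is indeed a pull-back by $p$ will also come out of our
computation (see Section 5).

\section{The deformation tensor}
Let $u\in P^1M$ and $X\in\R^m$. The components of $\omega(\sigma_*B(X)_u)$ in
$\g_{-1}$ and $\g_0$ are $X$ and $0$. Writing $-\Gamma(u)X$ for the component in
$\g_1$, we get
\begin{equation}\label{split}
\omega^{-1}(X)=\sigma_*B(X)+(\Gamma(u)X)^*\quad\text{at the point }\sigma(u).
\end{equation}
The bilinear form $\Gamma(X,Y)=(\Gamma X)(Y)$ is the deformation tensor of
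\cite{CSS,Rad}. Only its symmetric part, which is well known, will matter.

\begin{lem}\label{gamma}
For all $X\in\R^m$, one has $\Gamma(X,X)=r(X,X)$.
\end{lem}
\begin{proof}
Evaluating $\Omega$ on $\sigma_*B(Y)$ and $\sigma_*B(X)$, we find along $\sigma$
\[\kappa_0(Y,X)=R(Y,X)-[Y,\Gamma X]+[X,\Gamma Y].\]
By (\ref{bracket}), this endomorphism sends $X$ to
\[R(Y,X)X-\Gamma(X,X)Y-\Gamma(X,Y)X+2\Gamma(Y,X)X.\]
The trace in $Y$ is $-\Ric(X,X)+(1-m)\Gamma(X,X)$, and it is zero by normality.
\end{proof}

\section{A common development of $\nabla_s^{\omega^l}$ and $\Div^{\omega^l}$}
Let $d\in\Z$ and $w\in\R$. If $d\geq0$, let $V^d_w$ be the space of homogeneous
polynomials of degree $d$ on $\R^m$. If $d<0$, let it be the span of the
derivatives of order $-m-d$ of the Dirac mass at the origin (the zero space if
$-m<d<0$). In both cases, $V^d_w$ is a finite-dimensional space of distributions
that are homogeneous of degree $d$, and we let $G_0$ act on it by
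\[(\rho(A)v)(x)=|\det A|^{-w}\,v(A^{-1}x).\]
Multiplication is an equivariant map $\R^{m*}\otimes V^d_w\to V^{d+1}_w$. On
functions with values in these spaces, defined on $P^1M$ and on $P$
respectively, we can thus consider the operators
\[D=\sum_jx^jL_{B(e_j)},\qquad D^\omega=\sum_jx^jL_{\omega^{-1}(e_j)}.\]
By the first relation in (\ref{equiv}), $D^\omega$ preserves $G_0$-equivariance.

We have $S^l\R^{m*}\otimes\Delta^\lambda=V^l_\lambda$, and on these spaces $D$
and $D^\omega$ are $\nabla_s$ and $\nabla_s^\omega$. The symbols occupy the
negative degrees.

\begin{lem}\label{dirac}
There are $G_0$-isomorphisms
$S^k\R^m\otimes\Delta^\delta\cong V^{-m-k}_{\delta+1}$ which turn each inner
product $i(\phi)$ into the multiplication by $\phi(x)$. They therefore turn
$\Div$ and $\Div^\omega$ into $D$ and $D^\omega$.
\end{lem}
\begin{proof}
Send $S$ to the distribution $v_S:\varphi\mapsto\langle S,\varphi_k\rangle$,
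where $\varphi_k$ is the term of degree $k$ in the Taylor series of the test
function $\varphi$ at $0$. This is a linear bijection. A change of variables
gives
\[(\rho(A)v_S)(\varphi)=|\det A|^{-\delta-1}\,|\det A|\,v_S(\varphi\circ A)
=v_{\rho(A)S}(\varphi).\]
If $\phi$ has degree $n$, then $(\phi\varphi)_k=\phi\vee\varphi_{k-n}$, whence
$\phi\,v_S=v_{i(\phi)S}$.
\end{proof}

Only one operator is now left to develop.

\begin{prop}\label{main}
Let $s$ be a field of type $V^d_w$ and let $\beta=-(m+1)w-2d$. The fields
$s_l=\sigma^*(D^\omega)^lp^*s$ satisfy $s_0=s$ and, with $s_{-1}=0$,
\begin{equation}\label{rec}
s_{l+1}=Ds_l+l(\beta-l+1)\,r(x)\,s_{l-1}\qquad(l\geq0).
\end{equation}
\end{prop}
\begin{proof}
Put $F_n=(D^\omega)^np^*s$ and $F_{-1}=0$, and let $h\in\g_1$. Since $F_n$ is
$G_0$-equivariant with values in $V^{d+n}_w$, we have for $A\in\g_0$
\[-L_{A^*}F_n=\rho_*(A)F_n
=-\Bigl(w\tr A+\sum_i(Ax)^i\partial_{x^i}\Bigr)F_n.\]
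By (\ref{bracket}), $\tr[x,h]=(m+1)h(x)$ and $[x,h]x=2h(x)x$. The second
relation in (\ref{equiv}) and Euler's identity then give
\begin{align*}
[L_{h^*},D^\omega]F_n&=\sum_jx^j\rho_*([e_j,h])F_n\\
&=-h(x)\Bigl((m+1)w+2\sum_ix^i\partial_{x^i}\Bigr)F_n=(\beta-2n)\,h(x)F_n.
\end{align*}
Now $L_{h^*}F_0=0$, and $D^\omega$ commutes with the multiplication by $h(x)$.
Moving $L_{h^*}$ through the $l$ factors of $(D^\omega)^l$, we obtain
\begin{equation}\label{vert}
L_{h^*}F_l=\sum_{n=0}^{l-1}(\beta-2n)\,h(x)F_{l-1}=l(\beta-l+1)\,h(x)F_{l-1}.
\end{equation}
Finally, evaluate $F_{l+1}=\sum_jx^jL_{\omega^{-1}(e_j)}F_l$ at a point
$\sigma(u)$, using (\ref{split}) and then (\ref{vert}) with $h=\Gamma(u)e_j$:
\[s_{l+1}(u)=Ds_l(u)+l(\beta-l+1)\sum_jx^j\,\Gamma(u)(e_j,x)\,s_{l-1}(u).\]
By Lemma \ref{gamma}, $\sum_jx^j\Gamma(e_j,x)=\Gamma(x,x)$ is the polynomial
$r(x)$.
\end{proof}

\section{The main result}
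Fix the degree $k$. Following \cite{Rad}, define $T_1$ on fields $\phi$ of type
$S^j\R^{m*}\otimes\Delta^\lambda$ and $T_2$ on symbols $U$ of degree $j$ by
\begin{align*}
T_1\phi&=(-\lambda(m+1)-j)(j+1)\;r\vee\phi,\\
T_2U&=((m+1)\gamma_{2k-1}-k+j)(k-j+1)\;i(r)U.
\end{align*}
Give degree $1$ to $\nabla_s$ and $\Div$, and degree $2$ to $T_1$ and $T_2$. In
a sum of words in these operators, $\pi_l$ keeps the words of total degree $l$.

\begin{thm}[Radoux]
If $\delta$ is not critical, then for every symbol $S$ of degree $k$ and every
$\lambda$-density $f$,
\[Q_M(\nabla,S)(f)=\sum_{l=0}^kC_{k,l}\Bigl\langle
\pi_l\Bigl(\sum_{j=0}^l(\Div+T_2)^j\Bigr)S,\,
\pi_{k-l}\Bigl(\sum_{j=0}^{k-l}(\nabla_s+T_1)^j\Bigr)f\Bigr\rangle.\]
\end{thm}
\begin{proof}
In the setting of Proposition \ref{main}, let $T$ be the operator of degree $2$
that multiplies the fields of type $V^{d+n}_w$ by $(\beta-n)(n+1)r(x)$. Then
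$W_l=\pi_l(\sum_{j=0}^l(D+T)^j)$ is the sum of all the words of degree $l$ in
$D$ and $T$. We have $W_0=\mathrm{Id}$ and $W_1=D$, and sorting the words by
their leftmost letter gives $W_{l+1}=DW_l+TW_{l-1}$ for $l\geq1$. As $W_{l-1}s$
has type $V^{d+l-1}_w$, the fields $W_ls$ obey (\ref{rec}). Hence
\[\sigma^*(D^\omega)^lp^*s=W_ls.\]

For $s=f$, we have $(d,w)=(0,\lambda)$, so that $\beta=-\lambda(m+1)$,
$D=\nabla_s$ and $T=T_1$. For $s=S$, Lemma \ref{dirac} gives
$(d,w)=(-m-k,\delta+1)$, so that
\[\beta=2(m+k)-(m+1)(\delta+1)=(m+1)\gamma_{2k-1},\]
$D=\Div$ and $T=T_2$ (the symbols of degree $j$ correspond to $n=k-j$). Since
$p\circ\sigma=\mathrm{Id}$, applying $\sigma^*$ to (\ref{defQ}) proves the
formula.
\end{proof}

The first steps of (\ref{rec}) are
\[s_1=Ds,\qquad s_2=(D^2+\beta r)s,\qquad
s_3=\bigl(D^3+(3\beta-2)rD+\beta(\nabla_sr)\bigr)s.\]
With the two values of $\beta$ above, these are the operators through which the
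formulae of \cite{Bou1,Bou2} are recovered in \cite{Rad}.

We close with two by-products of (\ref{vert}). The first is the verification,
made in \cite{MR}, that (\ref{defQ}) is a valid definition. Its right-hand side
is $G_0$-equivariant. Its derivative along $h^*$ is a combination of the
functions
$\langle i(h)\Div^{\omega^{l-1}}p^*S,\nabla_s^{\omega^{k-l}}p^*f\rangle$,
$1\leq l\leq k$, with coefficients
\[l(m+1)\gamma_{2k-l}\,C_{k,l}-(k-l+1)((m+1)\lambda+k-l)\,C_{k,l-1}=0,\]
so it is constant on the fibres of $p$. The second is the complete development
of \cite[Propositions 10 and 11]{Rad}, which our proof bypassed. It is Taylor's
formula along a fibre of $p$: for $\tau\in\g_1$, iterating (\ref{vert}) gives
\[\bigl((D^\omega)^lp^*s\bigr)(\sigma(u)\exp\tau)=\sum_{t=0}^l\binom lt
\prod_{j=1}^t(\beta-l+j)\;\tau(x)^t\,(W_{l-t}s)(u).\]

\end{document}
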